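\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}
\title[Mirror partners from period maps]
{Mirror partners of quasi-Fano threefolds and of their Calabi--Yau smoothings from period maps}
\author{Claude}
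\date{Autonomous unpublished manuscript}

\begin{abstract}
N.-H.\ Lee asked whether a quasi-Fano threefold with anticanonical $K3$ fibration has a mirror partner whenever its polarizing lattice has one. We show that it does if the fibration is birational to a pencil of quartic surfaces or, more generally, to an anticanonical pencil on a rational Fano threefold of Picard number one. There is no condition on the base locus or on the rank of the lattice. We also construct smooth projective mirrors, with exchanged Hodge numbers, for a corresponding class of Calabi--Yau threefolds with Tyurin degenerations. The construction uses no toric geometry. We read a tropical curve from the minimal model program, lift it to a rational curve in a moduli space of $K3$ surfaces and recover the mirror by the Torelli theorem.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{Calabi--Yau threefold} we mean a smooth complex projective threefold $M$ with trivial canonical bundle and $h^1(M,\cO_M)=0$. Mirror symmetry predicts that, with exceptions such as the rigid ones, $M$ has a partner $M^\circ$ satisfying
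\begin{equation}\label{mirror}
h^{1,1}(M^\circ)=h^{1,2}(M),\qquad h^{1,2}(M^\circ)=h^{1,1}(M).
\end{equation}
Batyrev found such partners for toric hypersurfaces (\cite{Ba}). Another source of Calabi--Yau threefolds is the smoothing of a union of two quasi-Fano threefolds that meet along a $K3$ surface (\cite{KaNa, Le1}). The two components are usually made by blowing up Fano threefolds along curves on the $K3$ surface. These curves need not have any relation to toric geometry, and then there is no polytope to dualize.

Doran, Harder and Thompson conjectured that the mirror of such a smoothing is fibred by $K3$ surfaces and is glued from Landau--Ginzburg models of the two components (\cite{DHT}). Starting from this conjecture, Lee defined mirror pairs of quasi-Fano threefolds and gave examples from reflexive polytopes and from non-symplectic involutions (\cite{Le2}). If a quasi-Fano threefold $X$ belongs to such a pair, then the lattice that it induces on its $K3$ fibre has a mirror in the sense of Dolgachev (\cite{Do}). The question at the end of \cite{Le2} is whether this condition is sufficient.

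The constructions known to us need special lattices or toric data. Braun and Del Zotto use dual tops (\cite{BD}), and Doran, Kostiuk and You treat toric complete intersections (\cite{DKY}). The Picard lattices of Fano threefolds are treated in \cite{DHKOP}. For lattices of rank one, the mirror fibres move on modular curves; this case was worked out in \cite{Go, DHNT, DHT, DPS}.

In this paper we allow lattices of any rank. Our first result is Theorem \ref{thmA}:

\medskip
\emph{Lee's question has a positive answer for every quasi-Fano threefold whose $K3$ fibration is birational to an anticanonical pencil on a smooth rational Fano threefold of Picard number one, for example to a pencil of quartic surfaces.}
\medskip

The members of the pencil may all be singular, and its base locus may be reducible and non-reduced. Our second result is Theorem \ref{thmB}:

\medskip
\emph{Let $M$ be the smoothing of a polarized union of two quasi-Fano threefolds whose $K3$ lattice has a mirror. Suppose that, on each component, the minimal model program with scaling consists of smooth blow-downs, one at a time, and ends with a rational Fano threefold of Picard number one. Then there is a $K3$-fibred Calabi--Yau threefold $M^\circ$ satisfying \eqref{mirror}, with fibres polarized by the mirror lattice.}
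\medskip

We do not look for equations of the mirror. We construct its period map. When we run the minimal model program with scaling and restrict the polarizations to the $K3$ surface, we get a piecewise linear path in its nef cone. This cone also describes a cusp of the moduli space of the mirror $K3$ surfaces. We attach a leg at each corner of the path and lift the resulting tree to a holomorphic curve. A blow-up along a curve of genus $g\ge1$ gives a semistable fibre with $g+1$ components. A blow-up at a point or along a rational curve gives two nodal fibres. The Fano threefold gives Golyshev's modular curve (\cite{Go}).

Two ingredients are borrowed from other settings. The link between minimal model programs and degenerating Landau--Ginzburg models appears for toric varieties in \cite{DKK}. Our local equation for a rational curve is the Seiberg--Witten equation of a quiver gauge theory (\cite{NP}).

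The paper is organized as follows.

Section \ref{prelim} contains the definitions. In Section \ref{pencils}, we replace a pencil by a sequence of smooth blow-ups and study the lattices that occur.

In Section \ref{realize}, we give a criterion for a period map to come from a smooth projective threefold. Section \ref{local} provides local models of period maps, and in Section \ref{glue} we glue them and verify the criterion.

The two theorems and some examples are in Sections \ref{secA} and \ref{secB}. Section \ref{rest} discusses the cases of Lee's question that remain open.

As in \cite{Le2}, the word `mirror' refers to relations between Hodge numbers and between lattices. We do not prove enumerative or homological mirror symmetry for our pairs.

\section{Preliminaries}\label{prelim}

A \emph{quasi-Fano threefold} is a smooth projective threefold $X$ with $h^q(X,\cO_X)=0$ for $q>0$ and with a smooth $K3$ surface $D\in|-K_X|$. Let $\Pic_X(D)$ be the image of $\Pic(X)$ in $\Pic(D)$ and let $\alpha_X$ be its rank. If the normal bundle of $D$ is trivial, then $|D|$ defines the \emph{anticanonical fibration} $X\to\PP^1$, and we take $D$ to be a general fibre.

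Let $L$ be a primitive hyperbolic sublattice of the $K3$ lattice and let $U$ be the hyperbolic plane. If $L^\perp= U\oplus L^\circ$, then $L^\circ$ is called a \emph{mirror lattice} of $L$. It has rank $20-\rk L$, and it exists whenever $\rk L\le9$ (Corollary 1.13.5, \cite{Ni}).

\begin{definition}[\cite{Le2}]\label{defpair}
Quasi-Fano threefolds $X$, $Y$ with anticanonical fibrations and general fibres $D_X$, $D_Y$ form a \emph{mirror pair} if $\Pic_Y(D_Y)$ is a mirror lattice of $\Pic_X(D_X)$ and
$$h^{1,2}(Y)=h^{1,1}(X)-\alpha_X-1,\qquad h^{1,2}(X)=h^{1,1}(Y)-\alpha_Y-1.$$
\end{definition}

Let $X\cup_DX'$ be a projective union of two quasi-Fano threefolds such that the two normal bundles of $D$ are dual. It has a Calabi--Yau smoothing $M$ (Theorem 4.2, \cite{KaNa}). With $\alpha=\rk(\Pic_X(D)+\Pic_{X'}(D))$, we have (Corollary 8.2, \cite{Le1})
\begin{equation}\label{hodge}
\begin{aligned}
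h^{1,1}(M)&=h^{1,1}(X)+h^{1,1}(X')-\alpha-1,\\
h^{1,2}(M)&=21+h^{1,2}(X)+h^{1,2}(X')-\alpha.
\end{aligned}
\end{equation}
When $X'$ is a copy of $X$, we write $\Xi_X$ for $M$.

Put $T=U\oplus L$, which is the orthogonal complement of $L^\circ$. Let $e,f$ be isotropic generators of $U$ with $e\cdot f=1$. A component $\cD$ of the period domain of $T$ consists of the lines spanned by
$$\Omega(x)=e+x-\tfrac12x^2f,$$
where $x\in L\otimes\C$ and $\im x$ lies in the positive cone. Let $\Gamma$ be the group of isometries of $T$ that preserve $\cD$ and act trivially on the discriminant group. They extend to the $K3$ lattice by the identity on $L^\circ$. A \emph{root} is a vector of square $-2$. The group $\Gamma$ contains the reflections in roots and the translations of $x$ by $L$.

If $r$ is a root with $a=r\cdot f\ne0$, then $r\cdot\Omega(x)=-\frac a2\left((x-x_0)^2+2/a^2\right)$ for some real vector $x_0$. This can vanish only if $(\im x)^2\le 2/a^2$. Hence
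\begin{equation}\label{deep}
(\im x)^2>2\ \text{ and }\ r\cdot\Omega(x)=0\quad\Longrightarrow\quad r\cdot f=0.
\end{equation}
The same holds in the tube coordinates attached to any primitive isotropic vector in place of $f$. We use the notation
$$\ell(z)=\frac{\log z}{2\pi i}.$$

Throughout, $V$ is a smooth rational Fano threefold of Picard number one. Let $H$ be the ample generator of $\Pic(V)$, which is very ample, and write $-K_V=\iota H$ and $-K_V\cdot H^2=2n$. There are eight families (\cite{IP}):
$$
\begin{array}{c|cccccccc}
V&\PP^3&Q&B_4&B_5&V_{12}&V_{16}&V_{18}&V_{22}\\ \hline
\iota&4&3&2&2&1&1&1&1\\
n&2&3&4&5&6&8&9&11\\
h^{1,2}&0&0&2&0&7&3&2&0
\end{array}
$$

\section{Pencils and sequential blow-ups}\label{pencils}

A \emph{tower} over $V$ is a sequence
$$X=X_m\to X_{m-1}\to\cdots\to X_0=V$$
of blow-ups at points or along smooth irreducible curves, such that $X$ is quasi-Fano.

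\begin{lemma}\label{tower}
Let $X$ be a quasi-Fano threefold whose anticanonical fibration is birational to a pencil in $|-K_V|$. Then $X$ is connected by flops over $\PP^1$ to a tower over $V$ with an anticanonical fibration.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a projective factorial terminal threefold with a pencil in $|-K_Z|$ that is birational to the fibration of $X$, and that $(Z,S)$ is canonical for a general member $S$. Let $Z'$ be a $\Q$-factorial terminalization of the normalized graph of the pencil. It is a relative minimal model over $\PP^1$. So it is connected to $X$ by flops and is smooth (\cite{Ko}). The morphism $Z'\to Z$ is an isomorphism away from the base locus. Hence $Z$ is smooth away from the base locus, and its Picard number is at most that of $X$.

This applies to $V$. Indeed, a general member has trivial dualizing sheaf and is birational to a $K3$ surface, so it has only rational double points, and we can use inversion of adjunction. It then applies to all the crepant blow-ups made below.

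Assume that $X_j$ has been constructed and that its pencil has base points. If all members are singular at some point, we blow up that point. The general member has multiplicity two there, so the new pencil is anticanonical.

Otherwise we blow up a reduced irreducible component $B$ of the base curve. The new pencil is again anticanonical, and the blow-up is factorial because its exceptional divisor is irreducible. Near a point of $B$, there are coordinates $(x,y,z)$ in which $B=\{z=c(x,y)=0\}$ and the pencil is spanned by $z$ and $cg_1+zg_2$. One chart of the blow-up is smooth. The other is the terminal threefold $\{c(x,y)=zw\}$, on which the pencil has no base points. By the first paragraph this chart is smooth too. Therefore $B$ is smooth.

The bound on the Picard number shows that the process stops.
\end{proof}

Fix a tower, with no condition on the normal bundle of $D$. The image $D_j\subset X_j$ of $D$ is an anticanonical surface with rational double points, and $D$ is its minimal resolution. Let $\Phi_j\subset\Pic(D)$ be the root system of the exceptional curves of $D\to D_j$. Let $E_j$ be the total transform in $X$ of the $j$-th exceptional divisor, and put
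$$C_j=E_j|_D,\qquad \nu_0=\iota H,\qquad \nu_j=\nu_{j-1}-a_jC_j,$$
where $a_j=1$ if the $j$-th centre is a curve and $a_j=2$ if it is a point. So $\nu_m$ is the normal bundle of $D$ in $X$. Note that $\Phi_0$ is the set of roots orthogonal to $H$, that $\Phi_m$ is empty and that
$$\Phi_j=\{R\in\Phi_{j-1}\mid R\cdot C_j=0\}.$$

\begin{lemma}\label{conj}
If the $j$-th centre is a point, then $C_j\in\Phi_{j-1}$. If it is a curve of genus $g$, then $C_j$ is conjugate under the Weyl group of $\Phi_{j-1}$ to the class of a smooth curve of genus $g$. In both cases, $|R\cdot C_j|\le1$ for all $R\in\Phi_{j-1}\setminus\{\pm C_j\}$.
\end{lemma}

\begin{proof}
The number $C_j^2=-K_{X_j}\cdot E_j^2$ equals $-2$ for a point and $2g-2$ for a curve. This settles the case of a point.

For a curve, let $\widetilde C\subset D$ be its strict transform. Since the centre is smooth, $\widetilde C$ meets the fundamental cycle of each singular point of $D_{j-1}$ at most once. So its projection to the span of $\Phi_{j-1}$ is zero or a minuscule weight on each component. Such a weight is shortest in its coset of the root lattice, and the shortest vectors of a coset form one orbit of the Weyl group. Now $C_j-\widetilde C$ lies in the root lattice and $C_j^2=\widetilde C^2$. Both assertions follow.
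\end{proof}

The class $H$ is primitive in $\Pic(D)$, by the Lefschetz theorem and simultaneous resolution. The next lemma will keep our period map away from unwanted components of the discriminant. For $\iota=1$ it amounts to Mukai's Brill--Noether generality (\cite{Mu}).

\begin{lemma}\label{BN}
There is no class $C\in\Pic(D)$ whose orthogonal projection to $H^\perp\otimes\Q$ has square in the open interval $(-2,0)$.
\end{lemma}

\begin{proof}
Suppose that there is one. Replacing it by $\pm C+kH$, we may assume that $d=C\cdot H$ satisfies $0\le d\le n$, and we take $d$ minimal. Since
$$-2<C^2-d^2/2n<0,$$
we have $d>0$ and $C^2\ge0$. After reflections in $(-2)$-curves, which do not increase $d$, we may assume that $C$ is nef.

Let $\iota=1$, so that $n=6,8,9,11$. If $C^2=0$, then $d\le4,5,5,6$ respectively, and if $C^2=2$, then $d\le6,7,8,9$. In these cases, and also if $C^2\ge4$, Riemann--Roch gives
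$$h^0(C)\,h^0(H-C)\ge\left(2+\tfrac12C^2\right)\left(2+\tfrac12C^2+n-d\right)\ge n+2.$$
A very general $S\in|H|$ has Picard group $\Z H$ (\cite{Mo}). The smooth curve $S\cap D_0$ has genus $n+1$, and by Lazarsfeld's theorem (\cite{La}) every line bundle on it satisfies $h^0h^1\le n+1$. The restriction of $C$ violates this.

Let $\iota\ge2$. Then either $C^2=0$ and $d^2<4n$, or $(n,d,C^2)=(5,5,2)$. By the minimality of $d$, a general member of $|C|$ is a smooth curve of genus one or two. It maps birationally onto a curve of degree $d$ in $V$. Hence $d\ge3$ and $V\ne\PP^3$. The threefolds $Q$, $B_4$, $B_5$ are cut out by quadrics and contain no planes, so they contain no plane cubics.

There remain an elliptic quartic and a quintic of genus two on $B_5$. Either one spans at most a $\PP^3$. So it lies in a section $B_5\cap\PP^4$, which is a connected quintic curve with trivial dualizing sheaf. This excludes the quintic of genus two. It also excludes the quartic, which would meet the residual line, so that the dualizing sheaf would have positive degree on it.
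\end{proof}

Given real numbers $0<t_1<\cdots<t_m<t_{m+1}=t_*$, put
$$A(t)=-tK_V-\sum_{j=1}^m a_j\max(t-t_j,0)E_j,\qquad \omega(t)=A(t)|_D.$$

\begin{definition}\label{adapted}
An ample class on $X$ is \emph{adapted} to the tower if it equals $A(t_*)$ for some choice of these numbers such that $A(t_{j+1})$ is the pullback of an ample class on $X_j$ for $0\le j\le m$.
\end{definition}

This says that the minimal model program with scaling of the class undoes the blow-ups one at a time. Adapted classes always exist: choose the differences $t_{j+1}-t_j$ successively small enough. For $t_j<t\le t_{j+1}$, with $t_0=0$, the class $\omega(t)$ is nef and big, and the roots orthogonal to it are those of $\Phi_j$.

\section{$K3$-fibred threefolds from period maps}\label{realize}

A \emph{period map} is a multivalued holomorphic map to $\cD$, defined outside finitely many points of $\PP^1$, together with its monodromy representation in $\Gamma$. We require that near each point of $\PP^1$, with local coordinate $u$, it is represented by a vector $\Omega$ of one of the following three forms.
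\begin{itemize}
\item At a \emph{regular point}, the monodromy is trivial and $\Omega$ is holomorphic, with $[\Omega(0)]\in\cD$.
\item At a \emph{nodal point}, the monodromy is the reflection in a root $r$. The vector $\Omega$ is holomorphic in $\sqrt u$ and equivariant, $[\Omega(0)]\in\cD$, and $r\cdot\Omega$ has a simple zero in $\sqrt u$.
\item At a \emph{cusp of genus} $g\ge1$, we have $\Omega=\exp(\ell(u)N)\Omega'(u)$ and the monodromy is $\exp N$, where
$$Ny=(y\cdot\delta)\lambda-(y\cdot\lambda)\delta.$$
Here $\delta\in T$ is primitive and isotropic, $\lambda\in(\delta^\perp\cap T)/\delta$ has square $2g-2$ and is primitive if $g=1$, and $\Omega'$ is holomorphic with $\delta\cdot\Omega'(0)\ne0$.
\end{itemize}
These vectors $\Omega$ are local generators of a line bundle on $\PP^1$, whose degree is the \emph{degree} of the period map. A root \emph{vanishes} at a regular or nodal point if it is orthogonal to $\Omega(0)$. It vanishes at a cusp if it is orthogonal to $\delta$, $\lambda$ and $\Omega'(0)$.

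\begin{definition}
A period map is \emph{good} if:
\begin{itemize}
\item[(G1)] no root of $T$ vanishes at any point, except for $\pm r$ at a nodal point;
\item[(G2)] at a cusp of genus at least two, no isotropic vector $E\in(\delta^\perp\cap T)/\delta$ satisfies $E\cdot\lambda=1$;
\item[(G3)] no non-zero vector of $T$ is identically orthogonal to $\Omega$.
\end{itemize}
\end{definition}

We recall some facts about Kulikov models, that is, degenerations of $K3$ surfaces with smooth total space, trivial canonical bundle and reduced normal crossing central fibre (\cite{Fr, FS} and \S\S3, 4, 7 of \cite{AE}). Components are allowed to cross themselves.

Every nilpotent orbit with invariants $(\delta,\lambda)$ is the limit period of a $d$-semistable Kulikov surface. The smoothing component of this surface is identified by its periods with a neighbourhood of the orbit in the partial compactification of the period domain modulo $\exp(\Z N)$. So a germ of a cusp of genus $g$ is the period map of a Kulikov model, without base change. If $g=1$, the central fibre consists of two rational surfaces meeting along an elliptic curve. If $g\ge2$, it consists of $g+1$ rational surfaces, and its dual complex is a sphere divided into $\lambda^2$ triangles. In the latter case, the numerically Cartier classes on the central fibre, modulo the classes of the components, map isometrically onto $\{\delta,\lambda\}^\perp/\delta$, where the complement is taken in the $K3$ lattice.

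Kulikov models need not be projective. The point of the next proposition is that a good period map has a model that is both smooth and projective.

\begin{proposition}\label{real}
Suppose that $L$ has a mirror lattice $L^\circ$. Consider a good period map of degree $d\in\{1,2\}$ with $\mu$ nodal points and with cusps of genera $g_1,\dots,g_k$. It is the period map of a smooth projective $K3$-fibred threefold $\pi:Y\to\PP^1$ such that $K_Y=\pi^*\cO(d-2)$ and the image of $\Pic(Y)$ in a general fibre is $L^\circ$. This threefold is quasi-Fano if $d=1$ and Calabi--Yau if $d=2$. Moreover
$$h^{1,1}(Y)=21-\rk L+\sum g_j,\qquad \chi(Y)=48-\mu+\sum(2g_j-2).$$
\end{proposition}

\begin{proof}
\emph{Step 1: a projective model.} By (G3), the very general Hodge structure on the $K3$ lattice has Picard lattice $L^\circ$. Choose $h\in L^\circ$ of positive square that is orthogonal to no root of $L^\circ$. By the Torelli theorem and Borel's algebraicity theorem, the period map comes from an algebraic family of $h$-polarized $K3$ surfaces over a Zariski open set. The Brauer group of $\C(\PP^1)$ is zero, so the generic fibre has Picard group $L^\circ$. Let $Y\to\PP^1$ be a projective $\Q$-factorial terminal relative minimal model. We will show that $Y$ is smooth.

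\emph{Step 2: local models.} Over a small disc around any point, there is a family $\cY$ with the same periods, smooth total space and trivial canonical bundle. At a regular point it is a smooth family. At a nodal point it is given by an arc transverse to the discriminant in the deformation space of a $K3$ surface with one node. At a cusp it is a Kulikov model.

The class $h$ makes $\cY$ Moishezon over the disc. Isomorphism schemes of polarized $K3$ surfaces are finite, so the Torelli theorem shows that $\cY$ is bimeromorphic to $Y$ over the disc. Hence $\cY$ is connected by analytic flops to a small analytic $\Q$-factorialization of $Y$, and these flops preserve smoothness (\S\S2, 4 of \cite{Ko}).

By adjunction, a contractible curve in a Kulikov fibre is of one of three kinds: a $(-2)$-curve disjoint from the double locus, a $(-1)$-curve meeting the double locus once, or a double curve with self-intersection $-1$ on both branches. Their flops are the usual elementary modifications, which give Kulikov models again. So we may assume that there is a small morphism from $\cY$ to $Y$ over the disc. Suppose that it contracts a curve $C$. Since $Y$ is $\Q$-factorial, $C$ has degree zero on all the fibre components and on all the classes extending $L^\circ$.

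At a regular or nodal point, the fibre of $Y$ is a $K3$ surface with rational double points. The exceptional curves of its minimal resolution give vanishing roots in $T$. By (G1), there is no such curve at a regular point. At a nodal point there is only one, and it is already contracted in $\cY$ because the monodromy is non-trivial. So $C$ does not exist.

At a cusp, a curve $C$ of the first kind gives a vanishing root in $T$, contrary to (G1). If $g=1$, a curve of the second kind has degree one on the other component, and the third kind does not occur. There remains the case that $g\ge2$ and that $C$ lifts to a $(-1)$-curve on the normalization of the fibre.

\emph{Step 3: the remaining curves.} Let $P$ be the second cohomology of the normalization, and regard $C$ as an element of $P$. Put $t=\lambda^2$. An oriented edge $\epsilon$ of the dual sphere defines a class $\theta_\epsilon\in P$, the difference of the two branches of the double curve. The numerically Cartier classes are those orthogonal to all $\theta_\epsilon$. For a rational $1$-cochain $c$, put $\theta(c)=\sum c(\epsilon)\theta_\epsilon$. The triple point formula gives
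$$\theta(c)^2=-\sum_\Delta (dc)(\Delta)^2,$$
where $\Delta$ runs over the $t$ triangles.

Since $C$ has degree zero on every component, the chain $\sum(C\cdot\theta_\epsilon)\epsilon$ is a cycle. Write it as $\partial\sigma$ with $\sigma=\sum\sigma_\Delta\Delta$ integral, and put $q=\sum\sigma_\Delta$. Modulo two, $q$ is the intersection number of $C$ with the anticanonical cycle of its component, which is $C^2+2=1$. So $q$ is odd. Choose $c$ with $(dc)(\Delta)=\sigma_\Delta-q/t$. Then $v=C+\theta(c)$ is numerically Cartier and
$$v^2=-1+\sum_\Delta(\sigma_\Delta-q/t)^2.$$
The image of $v$ in $(\{\delta,\lambda\}^\perp/\delta)\otimes\Q$ is orthogonal to $L^\circ$, so $v^2\le0$. The sum equals $\sum\sigma_\Delta^2-q^2/t$, which is not an integer because $t$ is even. Hence it lies strictly between $0$ and $1$. It follows that the $\sigma_\Delta$ take two consecutive values, and that one of these is taken only once. Therefore
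$$\partial\sigma=\pm\partial\Delta\ \text{ for a single triangle }\Delta,\qquad v^2=-1/t.$$

We now lift $C$ to a nearby fibre. Represent it by a topological cycle on the normalization whose intersection points with the branches of the double curves match in pairs, except for three points near the triple point $\Delta$. Remove a small disc around each intersection point, and join the matching circles by tubes.

Near $\Delta$ the nearby fibre is $xyz=u$. It contains a torus bundle over the triangle, and the monodromy translates the three arguments by $2\pi$ times the barycentric coordinates. Up to a common sign, the three remaining circles have the classes
$$(-1,1,0),\qquad(0,-1,1),\qquad(1,0,-1)$$
in the tori over the vertices $x$, $y$, $z$ respectively. Their sum is zero. Move the last two along the edges to the vertex $x$ and cap off all three there. We get an integral class $E$ that specializes to $C$.

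Along the edge from $y$ to $x$, the monodromy moves the circle $(0,-1,1)$ by $(1,-1,0)$, so it sweeps out the torus once. Along the edge from $z$ to $x$, it moves the circle $(1,0,-1)$ within itself. The other parts of the cycle are preserved. The torus has class $\pm\delta$, so $(\exp N-1)E=\pm\delta$. This means that $E\cdot\delta=0$ and $E\cdot\lambda=\pm1$.

The classes $E$, $C$ and $v$ have the same degree on every numerically Cartier class. Hence $E\in T$, and $E=v\pm\lambda/t$ modulo $\delta$. Thus $E^2=0$, which contradicts (G2).

\emph{Step 4: the invariants.} We have shown that $Y$ agrees with the local models. So it is smooth, $K_Y=\pi^*\cO(d-2)$, $R^1\pi_*\cO_Y=0$ and $R^2\pi_*\cO_Y=\cO(-d)$. This determines the cohomology of $\cO_Y$. A nodal fibre is irreducible with Euler number $23$. A cusp of genus $g$ gives a fibre with $g+1$ components and Euler number $24+(2g-2)$. The two formulas follow.
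\end{proof}

\section{Local models}\label{local}

We begin with the model for $V$, which is due to Golyshev (\cite{Go}; see also \cite{DHNT}). Put $T_V=U\oplus\Z H$.

\begin{lemma}\label{modular}
There is a period map of degree one for the lattice $T_V$ that satisfies {\rm(G1)} and has a cusp at $z=0$ with $(\delta,\lambda)=(f,\nu_0)$. Its other non-regular points are four nodal points if $h^{1,2}(V)=0$, and two nodal points and a cusp of genus $h^{1,2}(V)$ otherwise.
\end{lemma}

\begin{proof}
For this lattice, $\cD$ is the upper half-plane and $\Gamma$ is the Fricke group $\Gamma_0(n)^+$ (\S7, \cite{Do}). The reflections in roots are the involutions outside $\Gamma_0(n)$. The compactified quotient is $\PP^1$. Besides the cusp given by $f$, it has some points whose stabilizer is generated by a reflection, and at most one other special point:
$$
\begin{array}{c|cccccc}
n&2&3&4&5&6,8,9&11\\ \hline
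\text{reflection points}&1&1&1&2&2&4\\
\text{other point}&\text{order }4&\text{order }6&\text{cusp}&\text{order }2&\text{cusp}&\text{none}
\end{array}
$$
For $n\le5$, take the cyclic cover of degree $\iota$ that is totally ramified at the cusp $f$ and at the other point. The other point becomes regular for $n=2,5$, nodal for $n=3$ and a cusp with unipotent monodromy for $n=4$.

For $n=4,6,8,9$, the second cusp is given by
$$\delta=2e+H-2f,\quad 2e+H-3f,\quad 2e+H-4f,\quad 3e+H-3f.$$
The vector $\lambda$ generates $\delta^\perp/\delta$ and has square $2,12,4,2$ respectively. So the genera are $2,7,3,2$. Finally, the line bundle generated by $\Omega$ is that of modular forms of weight two. Its degree is minus the orbifold Euler number, which is one in every case.
\end{proof}

Let $\Omega_V(z)$ be a section of this line bundle vanishing at $z=0$. After rescaling $z$ and $\Omega_V$, we have near $z=0$
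$$\Omega_V=b(z)\,\Omega(x_V(z)),\qquad b(z)=z+O(z^2),\qquad x_V(z)=\nu_0\ell(z)+O(z),$$
where $x_V$ is a multiple of $H$. Fix a small $\rho$ such that $|z/b-1|\le1/4$ and $(\im x_V)^2>3$ for $0<|z|\le2\rho$.

We measure a function on a circle by the sum of the absolute values of its Fourier coefficients. For the circle $|z|=\rho$, write the resulting Banach algebra as $\cA^+\oplus\cA^-$, where the summands are spanned by the non-negative and the negative powers of $z$.

Let $L\subset\Pic(D)$ be a lattice containing $H$, and let $K=H^\perp\cap L$. We now move the outer part of the modular curve in the directions of $K$.

\begin{lemma}\label{outer}
There is a holomorphic map $\Psi$ from a neighbourhood of $0$ in $\cA^-\otimes L$ to $\cA^+\otimes L$, with $\Psi(0)=0$, that has the following properties.
\begin{enumerate}
\item The map $\Omega(x_V+\xi+\Psi(\xi))$ extends from the circle to a period map on $\{|z|\ge\rho\}$, with non-regular points of the same types and monodromy as those of $\Omega_V$ there. Its line bundle has a generator whose product with $f$ has winding number one on the circle.
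\item The extension satisfies {\rm(G2)}, and it satisfies {\rm(G1)} for all roots outside $K$.
\item Let $R\in K$ be a root. Suppose that $\xi\to0$ and that $R\cdot\xi=c/z+o(c)$ for non-zero constants $c$. Then eventually $R$ vanishes nowhere on $\{|z|\ge\rho\}$, and $R\cdot\Psi(\xi)=c(1/b-1/z)+o(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the multivalued functions with values in $T_V\otimes\C$ that have the monodromy of $\Omega_V$, are holomorphic in $\sqrt u$ at nodal points, and have the form $\exp(\ell(u)N)\cdot(\text{holomorphic})$ at the second cusp. They are the sections of a vector bundle on the Stein curve $\PP^1\setminus\{0\}$. So there is one, say $\Upsilon$, with $\Upsilon\cdot\Omega_V=1$. Subtracting $\frac12\Upsilon^2\,\Omega_V$, we may assume that $\Upsilon^2=0$. For $\gamma\in K\otimes\C$, the vector
$$\Theta(z,\gamma)=\Omega_V(z)+\gamma-\tfrac12\gamma^2\,\Upsilon(z)$$
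is isotropic.

For small $\beta\in\cA^-$ and $\gamma\in z\cA^-\otimes K$, the function $\Theta(z(1+\beta(z)),\gamma(z))$ is a period map on $\{|z|\ge\rho\}$ as in (1). On the circle it equals $\tilde b\,\Omega(x)$, where $\tilde b$ is close to $b$. The derivative of $x-x_V$ at $(\beta,\gamma)=(0,0)$ is
$$(\beta,\gamma)\longmapsto zx_V'\,\beta+\gamma/b.$$
Both $zx_V'\cdot H$ and $z/b$ are units of $\cA^+$. So the composite of this derivative with the projection to $\cA^-\otimes L$ is an isomorphism. The inverse function theorem gives $\Psi$ and proves (1).

For (2), we first note that a root which vanishes at $(z,\gamma)$, with $\gamma$ small, also vanishes at a nearby point $(z',0)$. Away from the cusp, this follows from the local finiteness of the root hyperplanes. Near the cusp, the tube coordinate is $\lambda\ell(u)$ plus a holomorphic function of $(u,\gamma)$, and $\lambda^2>0$. By \eqref{deep} and local finiteness in the positive cone, only the roots orthogonal to $\delta$ and $\lambda$ matter. There are finitely many of these modulo $\delta$, and their periods are holomorphic in $(u,\gamma)$. So the assertion holds there as well.

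Let $r=r_V+r_K$ be a root that vanishes at a point with $\gamma=0$, where $r_V\in T_V\otimes\Q$ and $r_K\in K\otimes\Q$. At the cusp, $r_V$ is a multiple of $\delta$ with zero period, so $r_V=0$ and $r\in K$. At any other point, either $r\in K$ or $r_V^2<0$. In the second case $r_K^2>-2$, and Lemma \ref{BN} gives $r_K=0$. Then $r$ is the root of a nodal point of $\Omega_V$. Its product with $\Theta$ is $\sqrt u$ times a unit, so it has no further zero nearby.

A vector $E$ violating (G2) would have a component in $K\otimes\Q$ of square $-1/\lambda^2$. This is also excluded by Lemma \ref{BN}.

For (3), note that $R\cdot\Theta=R\cdot\gamma$ and that $R\cdot x=(R\cdot\gamma)/\tilde b$ on the circle. The operator from $z\cA^-$ to $\cA^-$ that divides by $b$ and projects is an isomorphism, and it sends $c$ to $c/z$. The corresponding operator for $\tilde b$ converges to it. Hence $R\cdot\gamma=c+o(c)$, which gives both assertions.
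\end{proof}

The models for the blow-ups use the functions
$$\varphi_{\rm cur}(w)=\ell(1+w),\qquad \varphi_{\rm pt}(w)=\frac1{\pi i}\arcsinh\frac w2,$$
defined outside the regions
$$B_{\rm cur}=\{|1+w|\le\tfrac12\},\qquad B_{\rm pt}=\{1\le|w|\le4\}$$
respectively. We take the branches that vanish at $w=0$ and continue them along the positive real axis. Both are $w/2\pi i+O(w^2)$ at $0$. At infinity they are $\ell(w)+O(1/w)$ and $2\ell(w)+O(1/w)$. A \emph{correction} is a holomorphic function on the complement of the region in $\PP^1$ that vanishes at $w=0$ and has finite norm on the boundary.

For a curve of positive genus, $\varphi_{\rm cur}$ needs no correction: its logarithmic singularity will be the cusp. The other two cases are as follows.

\begin{lemma}\label{ratcurve}
Let $C\in L$ be a root and let $x'$ be holomorphic near $B_{\rm cur}$, with $\kappa=\exp(2\pi i\,C\cdot x')$ small. There is a correction $\eta=O(\|\kappa\|)$, holomorphic in $\kappa$, such that $x=x'+(\varphi_{\rm cur}+\eta)C$ continues into $B_{\rm cur}$ as
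$$x=x'+(\ell(y)+p)\,C,\qquad y+\frac{\kappa e^{-4\pi ip}}{y}=1+w,$$
with $p=O(\|\kappa\|)$ holomorphic. There are exactly two points of $B_{\rm cur}$ where $C\cdot x\in\Z$. They are nodal points and are the only singularities.
\end{lemma}

\begin{proof}
Put $\kappa'=\kappa e^{-4\pi ip}$. On the boundary, the larger solution $y$ satisfies $\ell(y)=\ell(1+w)+F$, where
$$F=\ell\left(\tfrac12+\tfrac12\sqrt{1-4\kappa'/(1+w)^2}\right).$$
Write $F=F^++F^-$, where $F^+$ is holomorphic in the disc and $F^-$ is a correction. The contraction principle solves $p=-F^+$, and we put $\eta=F^-$.

We have $\exp(2\pi i\,C\cdot x)=\kappa'/y^2$, which is the ratio of the two solutions. So exchanging the solutions replaces $x$ by $x+(C\cdot x+k)C$ for an integer $k$. This is the reflection in $C+kf$. The ratio equals one exactly at the zeros of $(1+w)^2-4\kappa'$. There are two of them and they are simple, as one sees by solving $1+w=\pm2\sqrt{\kappa'}$.
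\end{proof}

\begin{lemma}\label{point}
Let $C\in L$ be a root. Let $x'$ be holomorphic near $B_{\rm pt}$ up to a translation orthogonal to $C$, with $G=C\cdot x'$ small. There is a correction $\eta=O(\|G\|)$, holomorphic in $G$, such that $x=x'+(\varphi_{\rm pt}+\eta)C$ continues into $B_{\rm pt}$ as
$$x=x'+\left(\tfrac12G+\varphi_{\rm pt}(w+p)\right)C,$$
with $p=O(\|G\|)$ holomorphic. There are exactly two points of $B_{\rm pt}$ where $C\cdot x\in\Z$. They are nodal points and are the only singularities.
\end{lemma}

\begin{proof}
We need $\frac12G+\varphi_{\rm pt}(w+p)-\varphi_{\rm pt}(w)$ to have no powers $w^k$ with $k\le0$ on $|w|=1$, and none with $k>0$ on $|w|=4$. The derivative in $p$ is a constant multiple of $p/\sqrt{w^2+4}$. In the linearized problem, the first condition determines the terms of $p$ of degree at most zero, and the second determines those of degree at least two. So the implicit function theorem gives a solution $p$ without linear term.

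Now $C\cdot x=-2\varphi_{\rm pt}(w+p)$, and the component of $x$ orthogonal to $C$ is that of $x'$. The function $y=\exp(2\pi i\varphi_{\rm pt}(w))$ satisfies
\begin{equation}\label{ypt}
y+1/y=2+w^2.
\end{equation}
So $C\cdot x$ is an integer exactly at the two simple branch points $w+p=\pm2i$.
\end{proof}

\section{The period map of the mirror partner}\label{glue}

We treat two situations together.
\begin{itemize}
\item[(a)] There is one tower $X$, with $\nu_m=0$. We put $L=\Pic_X(D)$ and choose any adapted class.
\item[(b)] There are two towers $X$, $X'$ over threefolds $V$, $V'$, with the same surface $D$ and with $\nu_m+\nu'_{m'}=0$. They have adapted classes with $\omega(t_*)=\omega'(t'_*)$. We let $L$ be the saturation of $\Pic_X(D)+\Pic_{X'}(D)$ in $\Pic(D)$.
\end{itemize}

\begin{proposition}\label{main}
There is a good period map for $T=U\oplus L$, of degree one in case {\rm(a)} and two in case {\rm(b)}. Each tower contributes the following non-regular points, and there are no others:
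\begin{itemize}
\item those of Lemma \ref{modular}, except for $z=0$;
\item two nodal points for each centre that is a point or a rational curve;
\item a cusp of genus $g$ for each centre that is a curve of genus $g\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $s$ be a large real number. All estimates refer to $s\to\infty$.

\emph{Step 1: the form of the solution.} Put
$$z_j=\exp(-2\pi st_j+2\pi ic_j),\qquad w_j=z_j/z,\qquad z_*=\exp(-2\pi st_*),$$
with $|c_j|<1$. Let $\varphi_j$ and $B_j$ be the function and the region that belong to the $j$-th centre, in the variable $w_j$. The regions $B_j$ lie in $\{|z|<\rho\}$ at widely separated scales. Outside them, consider
$$\hat x(z)=x_V(z)+\psi(z)+\sum_j(\varphi_j+\eta_j)(w_j)\,C_j.$$
Here $\psi\in\cA^+\otimes L$, and $\eta_j$ is a correction, which is zero for a curve of positive genus. Near $z=0$ we have
\begin{equation}\label{neck}
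\hat x=\nu_m\ell(z)+\sum_ja_j(ist_j+c_j)C_j+v+\zeta(z),
\end{equation}
where $v=\psi(0)+\sum\eta_j(\infty)C_j$ and $\zeta$ is holomorphic with $\zeta(0)=0$.

In case (a), we put $c_j=0$ and $x=\hat x$. This is holomorphic at $z=0$.

In case (b), we make the same definitions for $X'$ in the coordinate $z'=z_*z'_*/z$. We put
$$x=\hat x(z)+\zeta'(z')\ \text{ for }|z|\ge z_*/2,\qquad x=\hat x'(z')+\zeta(z)\ \text{ for }|z'|\ge z'_*/2.$$
Note that $\zeta'(z')=O(z_*/z)$. By \eqref{neck}, the two expressions differ on the overlap by a constant. Since $\omega(t_*)=t_*\nu_m+\sum a_jt_jC_j$, the part of this constant that involves $s$ is $is(\omega(t_*)-\omega'(t'_*))=0$. So they agree if
\begin{equation}\label{match}
\sum_ja_jc_jC_j-\sum_ja'_jc'_jC'_j=v'-v.
\end{equation}
The span of the $C_j$ and $C'_j$ contains $\nu_0+\nu'_0$ and $t_*\nu_0-t'_*\nu'_0$, so it is all of $L\otimes\C$. We fix a linear right inverse of the left side of \eqref{match}.

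\emph{Step 2: solving the equations.} Fix a small $\varepsilon>0$. Let the unknowns of both towers range over
$$\|\psi\|<\varepsilon^2,\qquad\|\eta_j\|<\varepsilon,\qquad|c_j|<1.$$
We define new values of the unknowns as follows.

On $|z|=\rho$, the function $\xi=x-x_V-\psi$ lies in $\cA^-\otimes L$ and is $o(1)$. The new $\psi$ is $\Psi(\xi)=o(1)$.

Near $B_j$, the function $x_j=x-(\varphi_j+\eta_j)C_j$ has no singularity, and $\im x_j=s\omega(t_j)+O(1)$. For a rational curve, $\omega(t_j)\cdot C_j$ is the degree of $A(t_j)$ on the centre, which is positive. So Lemma \ref{ratcurve} applies to $x_j$ and gives a new $\eta_j=o(1)$. For a point, $C_j$ is orthogonal to $H,C_1,\dots,C_{j-1}$, so $C_j\cdot x_j=C_j\cdot\psi+o(1)$. Lemma \ref{point} gives a new $\eta_j=O(\|\psi\|)+o(1)$.

In case (b), equation \eqref{match} gives new $c_j$ and $c'_j$ of size $O(|v|+|v'|)=O(\varepsilon)$.

We have defined a holomorphic map from a bounded domain in a Banach space strictly into itself. It has a fixed point by the Earle--Hamilton theorem (\cite{EH}). The same estimates show that $\psi$, $\eta_j$ and $c_j$ are all $o(1)$ at the fixed point. The local models then continue $\Omega(x)$ over the whole of $\PP^1$, with monodromy in $\Gamma$.

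If the $j$-th centre has genus $g\ge1$, the point $w_j=-1$ is a cusp with $(\delta,\lambda)=(f,C_j)$. By Lemma \ref{conj}, $C_j$ is conjugate to a smooth curve of genus $g$. So it is primitive if $g=1$. If $g\ge2$, it satisfies (G2): an isotropic class of positive degree on the curve moves by Riemann--Roch, and its moving part has degree at least two. The degree of the period map is given by Lemma \ref{outer}(1).

It remains to show that $x$ stays in the tube domain and to check (G1) and (G3). In the next two steps we work on the part of $\PP^1$ that belongs to $X$; the other part is symmetric.

\emph{Step 3: the tropical curve.} Let $|z|\le\rho$ and write $|z|=e^{-2\pi st}$. In case (a) we extend $\omega$ by a constant for $t\ge t_*$. For $t\le t_1/2$ we have $x=x_V+o(1)$. There $(\im x)^2>2$, and only roots in $\Phi_0$ can be orthogonal to $\im x$.

For $t\ge t_1/2$, we have $\im x=s\omega(t)+O(1)$ outside the discs $B_j$ of the curves. In such a disc,
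$$\im x=s\left(\omega(t_j)+\sigma C_j\right)+O(1)$$
for some $\sigma\ge0$. For a rational curve we use the larger solution $y$, and then $\sigma\le\frac12\omega(t_j)\cdot C_j$. Thus $\im x/s$ lies within $O(1/s)$ of a fixed tree, which consists of the path $\omega$ and one leg for each curve. In particular, $\im x$ lies in the positive cone and $(\im x)^2>2$. By \eqref{deep}, a root can vanish only where $R\cdot x\in\Z$ for some root $R\in L$.

The path is nef. By Lemma \ref{conj}, each leg is carried into the nef cone by an element of the Weyl group of $\Phi_{j-1}$, which fixes its initial point. So no root changes sign along an edge of the tree. The roots orthogonal to the vertex $\omega(t_j)$ are those of $\Phi_{j-1}$. Those orthogonal to the end of a finite leg are $\pm C_j$ and the roots of $\Phi_j$. Any other root $R$ has product at least a constant times $\|R\|$ in absolute value with the vertex, because the vertex has positive square.

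It follows that, for large $s$, the equation $R\cdot\im x=0$ can hold only in two cases:
\begin{itemize}
\item $z$ lies in the disc $B_j$ of a rational curve and $R=\pm C_j$;
\item $R\in\Phi_{j-1}\setminus\Phi_j$ for some $j$, and $|w_j|\le W$ for a constant $W$ independent of $s$.
\end{itemize}
The estimates are uniform along the infinite legs, so this also covers the roots vanishing at the cusps. The first case gives just the nodal points of Lemma \ref{ratcurve}.

\emph{Step 4: the roots of $\Phi_0$.} Let $R\in L$ lie in $\Phi_{j-1}\setminus\Phi_j$. It is orthogonal to $H,C_1,\dots,C_{j-1}$, so the earlier regions do not affect $R\cdot x$. The contributions of $\eta_j$, of the later centres and of $\zeta'$ are $o(|w_j|)$. Put $c=(R\cdot C_j)z_j/2\pi i\ne0$. Then $R\cdot\xi=c/z+o(c)$. By Lemma \ref{outer}(3), $R$ does not vanish on $\{|z|\ge\rho\}$, and for $|z|\le\rho$ we have
$$|R\cdot\psi|\le\left(\tfrac14+o(1)\right)|c/z|.$$

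If $|w_j|\le1/4$, then $|2\pi i\varphi_j-w_j|\le|w_j|/4$. Hence
$$|R\cdot x-c/z|\le\left(\tfrac12+o(1)\right)|c/z|,$$
and so $0<|R\cdot x|<1$.

Let $1/4\le|w_j|\le W$. If $R=\pm C_j$, the centre is a point, and by \eqref{ypt} and Lemma \ref{point} we get only the two nodal points. Otherwise $R\cdot C_j=\pm1$ by Lemma \ref{conj}. For a curve, $\exp(\pm2\pi i\,R\cdot x)=1+w_j+o(1)$, also inside $B_j$. For a point, it equals $y+o(1)$, with $y$ as in \eqref{ypt}. In both cases it stays away from $1$. Every root of $K$ lies in one of the sets $\Phi_{j-1}\setminus\Phi_j$. So, together with Lemma \ref{outer}(2), this proves (G1).

\emph{Step 5: condition {\rm(G3)}.} The vectors identically orthogonal to $\Omega$ form a negative definite lattice $S$, which is invariant under monodromy. It does not contain the root of a nodal point, so it is orthogonal to that root. A unipotent monodromy acts trivially on $S$, so $S$ is orthogonal to the vectors $\delta$, $\lambda$ of every cusp. The monodromy of Lemma \ref{modular} is irreducible on $T_V\otimes\Q$, so the points of the outer disc give $S\perp T_V$. The region $B_j$ then gives $S\perp C_j$. These vectors, taken for both towers in case (b), span $T\otimes\Q$. Hence $S=0$.
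\end{proof}

The contribution of a tower to the formulas of Proposition \ref{real} is easy to add up. A cusp has the genus of the corresponding centre, or the genus $h^{1,2}(V)$. Also $\chi(V)=4-2h^{1,2}(V)$, and a blow-up increases the Euler number by $2$ for a point and by $2-2g$ for a curve. Hence, for each tower $X$,
\begin{equation}\label{count}
\sum g_j=h^{1,2}(X),\qquad -\mu+\sum(2g_j-2)=-\chi(X).
\end{equation}

\section{Mirror pairs of quasi-Fano threefolds}\label{secA}

\begin{theorem}\label{thmA}
Let $X$ be a quasi-Fano threefold whose anticanonical fibration is birational to a pencil in $|-K_V|$, where $V$ is a smooth rational Fano threefold of Picard number one. Then $X$ belongs to a mirror pair $(X,Y)$ if and only if $\Pic_X(D)$ has a mirror lattice. In this case, the Calabi--Yau threefolds $\Xi_X$ and $\Xi_Y$ satisfy \eqref{mirror}.
\end{theorem}

\begin{proof}
The condition is necessary by definition. Suppose that it holds. Flops over $\PP^1$ change neither $\Pic_X(D)$ nor the Hodge numbers (\cite{Ko}). So by Lemma \ref{tower} we may assume that $X$ is a tower. Propositions \ref{main} and \ref{real} give a quasi-Fano threefold $Y$ with anticanonical fibration and with lattice $L^\circ$. Hence $\alpha_Y=20-\alpha_X$. By \eqref{count},
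$$h^{1,1}(Y)=\alpha_Y+1+h^{1,2}(X),\qquad\chi(Y)=48-\chi(X).$$
A quasi-Fano threefold has $\chi=2+2h^{1,1}-2h^{1,2}$. Therefore
$$h^{1,2}(Y)=h^{1,1}(X)+h^{1,1}(Y)-h^{1,2}(X)-22=h^{1,1}(X)-\alpha_X-1.$$
So $(X,Y)$ is a mirror pair. The last assertion follows from \eqref{hodge}, as in \cite{Le2}.
\end{proof}

\begin{example}
Let $D$ be a $K3$ surface whose Picard lattice has a basis $H$, $C$ with
$$H^2=4,\qquad H\cdot C=8,\qquad C^2=-2.$$
All degrees are divisible by four. There are no non-zero isotropic classes and no roots of degree $0$ or $4$. Hence $D$ is a smooth quartic, and $C$ and $4H-C$ are smooth rational curves of degree eight. Blow up $\PP^3$ along them in turn. We get a quasi-Fano threefold $X$ with anticanonical fibration and
$$\alpha_X=2,\qquad h^{1,1}(X)=3,\qquad h^{1,2}(X)=0.$$
Its mirror partner $Y$ has eight nodal fibres and no other singular fibres, and
$$\alpha_Y=18,\qquad h^{1,1}(Y)=19,\qquad h^{1,2}(Y)=0.$$
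The Hodge numbers $(h^{1,1},h^{1,2})$ of $\Xi_X$ and $\Xi_Y$ are $(3,19)$ and $(19,3)$.
\end{example}

\section{Mirror pairs of Calabi--Yau threefolds}\label{secB}

We now allow two different components with non-trivial normal bundles. Definition \ref{defpair} does not apply to such components, but the period maps can still be glued.

\begin{theorem}\label{thmB}
Let $X$ and $X'$ be towers over smooth rational Fano threefolds of Picard number one, with a common anticanonical $K3$ surface $D$ whose two normal bundles are dual. Suppose that $X\cup_DX'$ has an ample class that is adapted to both towers, and let $M$ be its Calabi--Yau smoothing. Suppose also that the saturation of $\Pic_X(D)+\Pic_{X'}(D)$ has a mirror lattice $L^\circ$.

Then there is a Calabi--Yau threefold $M^\circ$ with a $K3$ fibration whose very general fibre has Picard lattice $L^\circ$, such that
$$h^{1,1}(M^\circ)=h^{1,2}(M),\qquad h^{1,2}(M^\circ)=h^{1,1}(M).$$
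\end{theorem}

\begin{proof}
Apply case (b) of Proposition \ref{main} and then Proposition \ref{real}. By \eqref{count} and \eqref{hodge},
\begin{align*}
h^{1,1}(M^\circ)&=21-\alpha+h^{1,2}(X)+h^{1,2}(X')=h^{1,2}(M),\\
\chi(M^\circ)&=48-\chi(X)-\chi(X')=-\chi(M).
\end{align*}
Together these give $h^{1,2}(M^\circ)=h^{1,1}(M)$.
\end{proof}

The circle $|z|=z_*$ cuts the base of $M^\circ$ into two discs, one for each component. The monodromy around it is the translation by the normal bundle $\nu_m$. This is the shape of the decomposition predicted in \cite{DHT}.

\begin{example}
Let $\Pic(D)$ have a basis $H$, $H'$ with $H^2=H'^2=4$ and $H\cdot H'=6$. This lattice has no roots and no non-zero isotropic classes. So $H$ and $H'$ embed $D$ as a quartic in two ways, and the classes
$$C=6H-2H',\qquad C'=6H'-2H$$
contain smooth curves of genus nine. Let $X$ and $X'$ be the blow-ups of the two copies of $\PP^3$ along these curves. The normal bundles of $D$ are $\pm2(H'-H)$.

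Take $t_1=1/4$ and $t_*=1/2$ on both sides. On $X$ we get the class $2H-\frac14E_1=\frac14D+H$, which restricts to $\frac12(H+H')$. If the coefficient of $H$ is decreased slightly, the class is still ample on $D$ and hence nef on $X$. Since $H$ is nef and $X$ has Picard number two, the original class is ample. By symmetry, the class on $X'$ is ample and has the same restriction.

The smoothing $M$ has Hodge numbers $(1,37)$. Its mirror partner has Hodge numbers $(37,1)$. It has eight nodal fibres and two semistable fibres with ten components each.
\end{example}

\section{What is left?}\label{rest}

We have not answered Lee's question for all quasi-Fano threefolds. A minimal model program can also end with an irrational or singular Fano threefold, a conic bundle or a del Pezzo fibration. Our argument needs two facts about the last step. One is a period map with only nodal points and cusps, as in Lemma \ref{modular}. The other is a restriction on the Picard lattice, as in Lemma \ref{BN}. For the nine other families of smooth Fano threefolds of Picard number one, the modular curve has a point with a different kind of monodromy, and Proposition \ref{real} does not cover it.

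The path $\omega(t)$, on the other hand, is defined for every minimal model program with scaling. This suggests the following form of the remaining problem.

\begin{question}
Let $X$ be a quasi-Fano threefold with anticanonical fibration whose lattice has a mirror. Is the path $\omega(t)$ of a general ample class always part of the tropical limit of the period maps of a family of mirror partners of $X$?
\end{question}

\end{document}
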